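# Convergence rates of the multinomial Gibbs sampler with log-concave priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-component Gibbs sampler that alternates between $n$ multinomial observations and their parameter, without assuming a conjugate prior. We show that its spectral gap is at least $2/(n+2)$ for every log-concave prior and every number of categories. The constant is optimal, since equality holds for a coin with the uniform prior. We also prove that each step multiplies the relative entropy by at most $12n/(12n+1)$, and that $O(n\log n)$ steps suffice from every starting point, with an absolute constant. These results hold for all experiments whose conditional densities are affine in the parameter. For two categories, we obtain the optimal order $O(n)$ from every starting point. As an application, we derive Poincaré and logarithmic Sobolev inequalities for Wright–Fisher diffusions that are uniform in the number of alleles and in the strength of a concave selection potential.

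## 1. Introduction

The two-component Gibbs sampler draws data given the parameter, and then a new parameter from the posterior given those data. It is the basic example of a data augmentation algorithm, and one of the few whose convergence has been analyzed exactly. For $n$ coin tosses and the uniform prior, Diaconis, Khare and Saloff-Coste [6] found that the spectral gap is $2/(n+2)$ and that order $n$ steps are necessary and sufficient. Their analysis, like its multinomial extension [14], relies on polynomial eigenfunctions that come from conjugacy. It no longer applies once the prior includes an order restriction, a penalty or a selection term. Our goal is to determine how slow the sampler can be for such priors.

We solve this problem for the spectral gap over all log-concave priors: the coin with the uniform prior is the slowest case, in every dimension. No smoothness or strong convexity is assumed. We also find the optimal order of the entropy contraction over the same class. For the mixing time from the worst starting point, our bound has the optimal order for two categories and is within a factor $\log n$ of it in general. To our knowledge, no bound of order $n$ on the relaxation time was known uniformly over log-concave priors, even for two categories.

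The proofs start by localizing the prior to a segment. Along a segment, each observation can be generated from a hidden coin toss, so the problem reduces to a binomial one. The sharp gap then comes from a sum-of-squares identity. The entropy bound comes from a comparison with the Gaussian channel: once the prior is transformed into a normal law, a coin toss carries at most a constant multiple of the information in one normal observation.

Section 2 reviews earlier work, and Section 3 defines the sampler. The results are stated in Section 4, applied to population genetics in Section 5, and proved in Section 6.

## 2. Overview of the literature

Liu, Wong and Kong [18] identified the convergence rate of the two-component Gibbs sampler with a squared maximal correlation. Diaconis, Khare and Saloff-Coste [6] diagonalized the sampler for several exponential families with conjugate priors. In [7], they treated further conjugate families by coupling and stochastic monotonicity. Khare and Zhou [14] diagonalized the multinomial sampler with a Dirichlet$(\alpha_1,\dots,\alpha_K)$ prior. Its gap is $\bar\alpha/(n+\bar\alpha)$, where $\bar\alpha=\sum_i\alpha_i$. For a general prior, the transition operator is the weighted Bernstein–Durrmeyer operator of Berdysheva and Jetter [2].

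Lee, Shen and Tian [17] introduced the Gaussian analogue of this chain as the proximal sampler, and Chen, Chewi, Salim and Wibisono [5] analyzed it under functional inequalities. Klartag and Ordentlich [15] bounded the contraction coefficients of the Gaussian channel in terms of the Poincaré and logarithmic Sobolev constants of the input. The first inequality of Theorem 5 is a multinomial counterpart of their $\chi^2$ bound. Gopi, Lee, Liu, Shen and Tian [10] developed a non-Euclidean proximal sampler based on the log-Laplace transform.

Ascolani, Lavenant and Zanella [1] proved entropy contraction for the random scan Gibbs sampler with a strongly log-concave target, at a rate governed by the condition number. Goyal, Deligiannidis and Kantas [11] obtained mixing bounds under isoperimetric and regularity assumptions. In our setting, one component is discrete and the prior need not have a condition number.

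Shimakura [23] found the spectrum of the neutral Wright–Fisher diffusion, and Stannat [24] proved a logarithmic Sobolev inequality for it. Selection can be included by the perturbation argument of Holley and Stroock [12], at a cost that is exponential in its strength. Kolesnikov and Milman [16] obtained related weighted inequalities on convex sets from curvature bounds.

Several classical ideas enter our proofs. The reduction to segments goes back to Payne and Weinberger [21] and to Lovász and Simonovits [20], and we use the extreme point argument of Fradelizi and Guédon [9]. Lemma 4 is close to the one-dimensional estimate behind the cross-ratio isoperimetric inequality of Lovász [19]. The use of the Prékopa–Leindler inequality to obtain hypercontractive estimates follows Bobkov, Gentil and Ledoux [3]. The reduction to extreme starting points by unimodality was used for birth-and-death chains by Ding, Lubetzky and Peres [8].

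## 3. The Gibbs sampler: definition and properties

Let $\Theta\subseteq\mathbb R^d$ be compact and convex. An *affine experiment of size $n$* is a random vector $Y=(Y_1,\dots,Y_n)$, with values in a product of standard Borel spaces, whose density has the form

$$L_y(\theta)=\prod_{j=1}^n p_j(y_j\mid y_1,\dots,y_{j-1};\theta),\qquad \theta\in\Theta, \tag{1}$$

where each conditional density $p_j$ is an affine function of $\theta$. We write $Q_\theta$ for the law of $Y$, and $\mathbb E_\theta$ and $\mathrm{Var}_\theta$ for the corresponding mean and variance. By Scheffé's lemma, $\theta\mapsto\mathbb E_\theta g$ is continuous for every bounded measurable $g$.

The main example is the *multinomial model*, in which

$$\Theta=\Delta_K:=\Big\{\theta\in[0,1]^K:\sum_i\theta_i=1\Big\}$$

and the $Y_j$ are independent with $Q_\theta(Y_j=i)=\theta_i$. The vector of counts $X$ is then sufficient. Other examples are mixtures of known densities with unknown weights, linear probability models, and Bernoulli trials allocated adaptively among several arms.

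Let $\pi$ be a prior on $\Theta$ that is not a point mass, and let $\pi_y\propto L_y\,\pi$ be the posterior. The Gibbs sampler has transition kernel

$$P(\theta,\cdot):=\int\pi_y(\cdot)\,Q_\theta(\mathrm dy),\qquad\theta\in\operatorname{supp}\pi .$$

For a law $\mu$ on $\Theta$, put $Q_\mu:=\int Q_\theta\,\mu(\mathrm d\theta)$. The operators $Af(y):=\int f\,\mathrm d\pi_y$ and $A^*g(\theta):=\mathbb E_\theta g$ are adjoint between $L^2(\pi)$ and $L^2(Q_\pi)$, and $P=A^*A$. Hence the spectral gap of $P$ is

$$\gamma_n(\pi)=\inf_f\frac{\mathbb E\,\mathrm{Var}(f(\theta)\mid Y)}{\mathrm{Var}_\pi(f)}=1-\sup_g\frac{\mathrm{Var}_\pi(\mathbb E_\theta g)}{\mathrm{Var}_{Q_\pi}(g)} . \tag{2}$$

By the law of total variance, $\gamma_n(\pi)\ge\lambda/(n+\lambda)$ as soon as

$$\lambda\,\mathrm{Var}_\pi(\mathbb E_\theta g)\le n\int\mathrm{Var}_\theta(g)\,\mathrm d\pi\quad\text{for all bounded }g. \tag{3}$$

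In the multinomial model, the posterior is the prior reweighted by the Dirichlet density with parameter $X+1$. One step is therefore a smoothing whose window narrows near the boundary of the simplex. The corresponding squared gradient is that of the Fisher–Rao metric,

$$\Gamma(f)(\theta):=\sum_i\theta_i(\partial_if)^2-\Big(\sum_i\theta_i\,\partial_if\Big)^2 .$$

We define $\lambda(\pi):=\inf_f\int\Gamma(f)\,\mathrm d\pi/\mathrm{Var}_\pi(f)$, where $f$ ranges over the polynomials with positive variance.

A probability measure is *log-concave* if it has a log-concave density on the affine hull of its support. Point masses are included. This class is closed under weak limits, affine images, convolution and conditioning on convex sets [4, 22]. On the real line, the distribution function and the survival function of a log-concave law are log-concave.

## 4. Main results

Each of Theorems 1–3 uses one of the following assumptions.

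- **(A)** The experiment is affine of size $n$, and $\pi$ is log-concave.
- **(B)** The model is multinomial, and $\pi(\mathrm d\theta)\propto\prod_i\theta_i^{\alpha-1}\rho(\mathrm d\theta)$ with $\rho$ log-concave. Either $\alpha\ge1$, or $K=2$ and $\alpha>0$.

We write $\mathrm{KL}$ for the relative entropy, $\mathrm{kl}(s\|t)$ for the relative entropy between Bernoulli laws, and $\|\cdot\|_{\mathrm{TV}}$ for the total variation distance, with values in $[0,1]$.

The gap for a Beta$(\alpha,\alpha)$ prior was computed in [6]. Our first theorem shows that this conjugate case is extremal.

**Theorem 1 (Spectral gap).** *Under (A),*

$$\gamma_n(\pi)\ge\frac{2}{n+2}.$$

*Under (B), $\gamma_n(\pi)\ge 2\alpha/(n+2\alpha)$. Equality holds for $K=2$, with the uniform prior and the Beta$(\alpha,\alpha)$ prior, respectively.*

By (2), this also says that under (A) every square integrable function of the parameter has quadratic Bayes risk at least $2\mathrm{Var}_\pi(f)/(n+2)$.

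The next theorem gives the same order for the relative entropy. For the Gaussian channel, such bounds were obtained in [5, 15] under a logarithmic Sobolev inequality.

**Theorem 2 (Entropy contraction).** *Assume (A), and let $\eta_n:=12n/(12n+1)$. For every law $\mu$ on $\operatorname{supp}\pi$,*

$$\mathrm{KL}(\mu P\|\pi)\le\mathrm{KL}(Q_\mu\|Q_\pi)\le\eta_n\,\mathrm{KL}(\mu\|\pi).$$

The constant $\eta_n$ cannot be replaced by anything smaller than $n/(n+2)$, as one sees by letting $\mu$ approach the uniform prior for a coin.

**Theorem 3 (Mixing from every starting point).** *Assume (A). For all $\theta\in\operatorname{supp}\pi$ and $k\ge1$,*

$$\mathrm{KL}(P^k(\theta,\cdot)\|\pi)\le 2n\log(4n)\,\eta_n^{k-1}.$$

*In particular, for $0<\varepsilon<1$, we have $\|P^k(\theta,\cdot)-\pi\|_{\mathrm{TV}}\le\varepsilon$ whenever*

$$k\ge1+(12n+1)\log\frac{n\log(4n)}{\varepsilon^2}.$$

For two categories the logarithm can be removed. This extends the order $n$ bound of [6] to all log-concave priors.

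**Theorem 4 (Uniform minorization for binomial data).** *Consider the multinomial model with $K=2$ and a log-concave prior. For every $\theta$,*

$$P^{12n}(\theta,\cdot)\ge\tfrac14\,\pi,\qquad\text{and hence}\qquad\|P^k(\theta,\cdot)-\pi\|_{\mathrm{TV}}\le(3/4)^{\lfloor k/(12n)\rfloor}.$$

**Remark 1.** For a coin with the uniform prior, $\theta_1-1/2$ is an eigenfunction of $P$ with eigenvalue $n/(n+2)$. Starting from $\theta_1=0$, the total variation distance after $k$ steps is therefore at least $\frac12(n/(n+2))^k$. So Theorem 4 has the optimal order. We do not know whether the factor $\log n$ in Theorem 3 can be removed for $K\ge3$.

The last theorem identifies the asymptotic gap for an arbitrary prior.

**Theorem 5 (Arbitrary priors).** *In the multinomial model, for every prior $\pi$,*

$$\gamma_n(\pi)\ge\frac{\lambda(\pi)}{n+\lambda(\pi)}\qquad\text{and}\qquad\lim_{n\to\infty}n\,\gamma_n(\pi)=\lambda(\pi).$$

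**Corollary 1 (Fisher–Rao inequalities).** *Let $f$ be smooth on $\Delta_K$. If $\pi$ is as in (B), then*

$$\mathrm{Var}_\pi(f)\le\frac1{2\alpha}\int\Gamma(f)\,\mathrm d\pi ,$$

*and the constant is optimal for $K=2$. If $\pi$ is log-concave and $\int f^2\,\mathrm d\pi=1$, then*

$$\int f^2\log f^2\,\mathrm d\pi\le24\int\Gamma(f)\,\mathrm d\pi .$$

## 5. Case study: allele frequencies under selection

In a population with $K$ alleles, parent-independent mutation and selection, the stationary law of the allele frequencies is given by Wright's formula

$$\pi(\mathrm d\theta)\propto e^{U(\theta)}\prod_i\theta_i^{\alpha_i-1}\,\mathrm d\theta .$$

With a suitable unit of time, the Wright–Fisher diffusion has Dirichlet form $\int\Gamma(f)\,\mathrm d\pi$. The potential $U$ is concave for additive selection. It is also concave for symmetric heterozygote advantage, where $U=-s\sum_i\theta_i^2$ with $s>0$.

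Suppose that $U$ is concave and that $\alpha:=\min_i\alpha_i\ge1$. Then (B) holds. By Corollary 1, the diffusion has spectral gap at least $2\alpha$. By Theorem 1, the Gibbs sampler for $n$ sampled genes has relaxation time $1/\gamma_n$ at most $1+n/(2\alpha)$. Neither bound depends on $K$ or $U$.

For comparison, perturbing the Dirichlet case gives the relaxation time bound $e^{\max U-\min U}(1+n/\bar\alpha)$. Take $K=10$, $\alpha_i=1$, $n=100$ and heterozygote advantage with $s=20$. The perturbation bound is about $7\times10^8$, whereas Theorem 1 gives $51$.

Concave selection can slow the sampler down, so the neutral gap is not a lower bound. Take $\alpha_i=1$ and $U=s(\theta_1+\theta_2)$. The ratio $f=\theta_1/(\theta_1+\theta_2)$ is uniformly distributed, and its posterior is Beta$(X_1+1,X_2+1)$. Inserting it in (2) gives

$$\gamma_n(\pi)\le\mathbb E\frac{2}{X_1+X_2+2}\longrightarrow\frac2{n+2},\qquad s\to\infty .$$

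The gap thus falls from $K/(n+K)$ at $s=0$ to the bound of Theorem 1. In particular, that bound is sharp for every $K$, even among priors with smooth positive densities.

## 6. Proofs

### 6.1. Proof of Theorem 1

The first two lemmas reduce the problem to a coin, and the third treats that case. The first is a form of the localization theorem, and we include the argument of [9].

**Lemma 1.** *Let $u,v$ be continuous on $\Theta$, and let $\rho$ be a log-concave law on $\Theta$ with $\int u\,\mathrm d\rho=0$. There is a log-concave law $\rho'$ on $\Theta$, supported on a segment or a point, such that $\int u\,\mathrm d\rho'=0$ and $\int v\,\mathrm d\rho'\ge\int v\,\mathrm d\rho$.*

**Proof of Lemma 1.** The set $\mathcal M$ of log-concave laws on $\Theta$ under which $u$ has mean zero is weakly compact. So is the set $\mathcal M^*\subseteq\mathcal M$ of maximizers of $\nu\mapsto\int v\,\mathrm d\nu$. Let $(\varphi_i)$ be dense in the unit ball of $C(\Theta)$. Choose $\rho'\in\mathcal M^*$ to maximize the continuous, strictly convex functional $\nu\mapsto\sum_i2^{-i}(\int\varphi_i\,\mathrm d\nu)^2$.

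Suppose that the support of $\rho'$ has dimension at least two. Take a point $c$ in its relative interior and a circle of unit vectors $e$ parallel to its affine hull. The function

$$e\longmapsto\int_{\{\langle\theta-c,e\rangle\ge0\}}u\,\mathrm d\rho'$$

is continuous and odd, so it vanishes for some $e$. Conditioning $\rho'$ on the two corresponding half-spaces writes it as a nontrivial mixture of two distinct elements of $\mathcal M$. Both must belong to $\mathcal M^*$, which contradicts strict convexity. ∎

**Lemma 2.** *Let $a,b\in\Theta$ and $\theta_t:=(1-t)a+tb$. For bounded $g$, the function $h(t):=\mathbb E_{\theta_t}g$ is a polynomial, and for $s,t\in(0,1)$,*

$$t(1-t)\,h'(t)^2\le n\,\mathrm{Var}_{\theta_t}(g),\qquad \mathrm{KL}(Q_{\theta_s}\|Q_{\theta_t})\le n\,\mathrm{kl}(s\|t).$$

**Proof of Lemma 2.** Let $B_1,\dots,B_n$ be independent Bernoulli$(t)$ variables. Given the past, draw $Y_j$ from $p_j(\,\cdot\mid Y_1,\dots,Y_{j-1};b)$ if $B_j=1$, and from $p_j(\,\cdot\mid Y_1,\dots,Y_{j-1};a)$ otherwise. Since $p_j$ is affine, $Y\sim Q_{\theta_t}$.

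The conditional law of $Y$ given $N:=\sum_jB_j$ does not depend on $t$. Data processing then gives the second inequality. Moreover, $h$ is a Bernstein polynomial, and $t(1-t)h'(t)=\mathrm{Cov}(g(Y),N)$. Since $\mathrm{Var}(N)=nt(1-t)$, the first inequality follows from the Cauchy–Schwarz inequality. ∎

**Lemma 3.** *Let $\alpha>0$ and $\sigma(t):=t(1-t)$. Let $\nu$ be a law on $[0,1]$ whose density is $\sigma^{\alpha-1}$ times a log-concave function. For every polynomial $f$,*

$$\mathrm{Var}_\nu(f)\le\frac1{2\alpha}\int\sigma f'^2\,\mathrm d\nu .$$

**Proof of Lemma 3.** Extend the log-concave factor by zero and convolve it with a Gaussian of small variance. The convolutions are uniformly bounded and converge almost everywhere. By dominated convergence, we may therefore assume that $\nu$ has density $p=\sigma^{\alpha-1}e^{-V}$, with $V$ smooth and convex on $[0,1]$. We may also assume that $\int fp=0$.

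Define $g$ by $(\sigma pg)(t)=\int_0^tfp$. The substitution $s=tu$ in this integral shows that $g$ is smooth up to $0$. Since $\int fp=0$, the same is true at $1$. With $D:=g'-V'g$, we have

$$f=\sigma D+\alpha\sigma'g .$$

The functions $\sigma^\alpha\sigma'g^2e^{-V}$ and $\sigma^{\alpha+1}V'g^2e^{-V}$ vanish at both endpoints. Integrating their derivatives, and using $\sigma''=-2$, gives

$$I_1:=\int\big[\alpha\sigma'^2g^2-2\sigma g^2+\sigma\sigma'(2gg'-V'g^2)\big]p=0,$$

$$I_2:=\int\big[(\alpha+1)\sigma\sigma'V'g^2+\sigma^2(V''g^2+g'^2-D^2)\big]p=0 .$$

Expanding $f^2$ and adding $-\alpha I_1+\frac{\alpha}{\alpha+1}I_2$, we obtain

$$\int f^2p=2\alpha\int\sigma g^2p+\frac1{\alpha+1}\int\sigma^2\big[D^2+\alpha g'^2+\alpha V''g^2\big]p\ \ge\ 2\alpha\int\sigma g^2p .$$

On the other hand, integration by parts gives

$$\int f^2p=-\int\sigma f'g\,p\le\Big(\int\sigma f'^2p\Big)^{1/2}\Big(\int\sigma g^2p\Big)^{1/2}.$$

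The last two displays imply the claim. ∎

We can now prove Theorem 1 by checking (3) with $\lambda=2\alpha$. Under (B) with $K=2$, this follows directly from Lemmas 2 and 3, with $a$ and $b$ the two vertices.

In the remaining cases, set $w:=\prod_i\theta_i^{\alpha-1}$ under (B). Under (A), set $\alpha=1$, $w=1$ and $\rho=\pi$. In both cases $w$ is continuous. Let $g$ be bounded, and center it so that $h(\theta):=\mathbb E_\theta g$ has mean zero under $\pi$. Apply Lemma 1 to

$$u=wh,\qquad v=w\,\{2\alpha h^2-n\mathrm{Var}_\theta(g)\}.$$

It suffices to prove that $\int v\,\mathrm d\rho'\le0$. This is clear if $w$ vanishes on the support of $\rho'$. It is also clear if $\rho'$ is a point mass, because $wh$ then vanishes at that point.

Otherwise, extend the support of $\rho'$ to a maximal chord $[a,b]$ of $\Theta$, parametrized as in Lemma 2. If $\alpha>1$, no coordinate vanishes on the whole chord, so there are $i\ne i'$ with $a_i=0$ and $b_{i'}=0$. The $i$th and $i'$th coordinates of $\theta_t$ are then multiples of $t$ and $1-t$, and the others are nonnegative affine functions of $t$. Consequently, for every $\alpha\ge1$, the law $\nu$ of $t$ under the normalized measure $w\rho'$ satisfies the hypothesis of Lemma 3. Since $h(\theta_t)$ has mean zero under $\nu$, Lemmas 2 and 3 give

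$$2\alpha\int h(\theta_t)^2\,\mathrm d\nu\le n\int\mathrm{Var}_{\theta_t}(g)\,\mathrm d\nu .$$

This is the required inequality.

Finally, for the Beta$(\alpha,\alpha)$ prior, the posterior mean of $\theta_1$ is $(X_1+\alpha)/(n+2\alpha)$. Thus $\theta_1-1/2$ is an eigenfunction with eigenvalue $n/(n+2\alpha)$, which proves the equality statements. ∎

### 6.2. Proof of Theorem 2

In the next two lemmas, $F$ is the distribution function of a log-concave density $p$ on $[0,1]$, and $S:=1-F$. Put $\psi(x):=x\log(1/x)$. Since $\psi$ is concave, vanishes at $0$ and $1$, and equals $(\log 2)/2$ at $1/2$, we have

$$\psi(x)\ge(\log2)\min(x,1-x),\qquad x\in[0,1]. \tag{4}$$

**Lemma 4.** *In the interior of the support, $-\log S(t)/t$ is nondecreasing and $-\log F(t)/(1-t)$ is nonincreasing. Moreover, almost everywhere,*

$$t(1-t)\,p(t)\ge\tfrac13\min\{F(t),S(t)\}.$$

**Proof of Lemma 4.** The function $-\log S$ is convex and vanishes at $0$. This gives the first monotonicity statement, and also $t\,p\ge\psi(S)$. By symmetry, we obtain the second monotonicity statement and $(1-t)\,p\ge\psi(F)$. The last claim follows from (4), since $t(1-t)\ge\frac12\min(t,1-t)$ and $(\log2)/2>1/3$. ∎

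Let $\phi$ and $\Phi$ be the standard normal density and distribution function.

**Lemma 5.** *Let $\tau(z):=F^{-1}(\Phi(z))$. For all $z,w\in\mathbb R$,*

$$\mathrm{kl}(\tau(z)\|\tau(w))\le6(z-w)^2 .$$

**Proof of Lemma 5.** Put $\Lambda(z):=-\log(1-\Phi(z))$, and let $Z$ be standard normal. Then

$$\Lambda''=\Lambda'(\Lambda'-z)=1-\mathrm{Var}(Z\mid Z>z)\in(0,1).$$

So $\Lambda$ is convex. Also, $2\Lambda-\Lambda'^2$ is nondecreasing and vanishes at $-\infty$, which gives

$$\Lambda'^2\le2\Lambda. \tag{5}$$

We bound the symmetrized divergence, so we may assume that $z<w$. After reflecting $[0,1]$ if necessary, we may also assume that $w\ge|z|$. Write $s=\tau(z)$, $t=\tau(w)$ and $\delta=w-z$. By Lemma 4,

$$\frac ts\le\frac{\Lambda(w)}{\Lambda(z)},\qquad\frac{1-s}{1-t}\le\frac{\Lambda(-z)}{\Lambda(-w)} . \tag{6}$$

The first of these inequalities and the convexity of $\Lambda$ give

$$t-s\le1-\frac st\le\frac{\Lambda(w)-\Lambda(z)}{\Lambda(w)}\le\delta\,\frac{\Lambda'(w)}{\Lambda(w)} .$$

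Taking logarithms in (6) and using (4), we also have

$$\log\frac{t(1-s)}{s(1-t)}\le\int_z^w\Big[\frac{\phi(x)}{\psi(1-\Phi(x))}+\frac{\phi(x)}{\psi(\Phi(x))}\Big]\mathrm dx\le\frac2{\log2}\int_z^w\Lambda'(|x|)\,\mathrm dx\le3\delta\,\Lambda'(w).$$

Multiplying the last two bounds and using (5) yields

$$\mathrm{kl}(s\|t)+\mathrm{kl}(t\|s)=(t-s)\log\frac{t(1-s)}{s(1-t)}\le6\delta^2 .\qquad ∎$$

We now prove Theorem 2. Its first inequality is data processing. For the second, write $\eta=\eta_n$. We claim that every bounded $g$ satisfies

$$\int\mathbb E_\theta e^g\,\mathrm d\pi=1\quad\Longrightarrow\quad\int\exp(\eta^{-1}\mathbb E_\theta g)\,\mathrm d\pi\le1 . \tag{7}$$

Given (7), the variational formula for the relative entropy shows that $\int g\,\mathrm dQ_\mu\le\eta\,\mathrm{KL}(\mu\|\pi)$ whenever $\int e^g\,\mathrm dQ_\pi=1$. The supremum of the left-hand side over such $g$ is $\mathrm{KL}(Q_\mu\|Q_\pi)$, so the theorem follows.

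To prove (7), apply Lemma 1 with $u=\mathbb E_\theta e^g-1$ and $v=\exp(\eta^{-1}\mathbb E_\theta g)$. It suffices to treat a prior supported on a point or a segment. For a point, (7) is Jensen's inequality.

For a segment, let $F$ be the distribution function of its parameter $t$, so that $t$ has the law of $\tau(Z)$. Define

$$G(z):=\mathbb E_{\theta_{\tau(z)}}g,\qquad H(z):=\log\mathbb E_{\theta_{\tau(z)}}e^g .$$

The variational formula, together with Lemmas 2 and 5, gives

$$G(z)\le H(w)+6n(z-w)^2\qquad\text{for all }z,w .$$

Take $w=\eta z+(1-\eta)y$. Since $12n(1-\eta)=\eta$, we have

$$6n(z-w)^2=\tfrac12\eta(1-\eta)(z-y)^2=\tfrac12\{\eta z^2+(1-\eta)y^2-w^2\}.$$

Therefore

$$e^{H(w)}\phi(w)\ge\big(e^{G(z)/\eta}\phi(z)\big)^{\eta}\,\phi(y)^{1-\eta}.$$

The Prékopa–Leindler inequality [22] states that if nonnegative measurable functions satisfy $f_0(\eta z+(1-\eta)y)\ge f_1(z)^\eta f_2(y)^{1-\eta}$ for all $z,y$, then $\int f_0\ge(\int f_1)^\eta(\int f_2)^{1-\eta}$. It gives

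$$1=\int e^H\phi\ge\Big(\int e^{G/\eta}\phi\Big)^\eta,$$

which is (7). ∎

### 6.3. Proof of Theorem 3

Fix a starting point $\theta_0\in\operatorname{supp}\pi$. The law $P(\theta_0,\cdot)$ is a mixture of posteriors $\pi_y$ with $L_y(\theta_0)>0$. By convexity of the relative entropy, Theorem 2 and Pinsker's inequality, it suffices to prove that

$$\mathrm{KL}(\pi_y\|\pi)\le2n\log(4n)$$

for every such $y$.

By (1), $L_y$ is proportional to $L:=\prod_{j=1}^n\ell_j$, where each $\ell_j$ is nonnegative and affine, with $\int\ell_j\,\mathrm d\pi=1$. Under $\pi$, the variable $\ell_j$ is log-concave. Its survival function is therefore log-concave, and crosses $e^{-x}$ at most once, from above. The means agree, so $\ell_j$ is dominated in the convex order by a standard exponential variable. In particular,

$$\int\ell_j^{2n}\,\mathrm d\pi\le(2n)!,\qquad-\int\log\ell_j\,\mathrm d\pi\le-\int_0^\infty e^{-x}\log x\,\mathrm dx<\log2 .$$

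Hölder's inequality gives $\int L^2\,\mathrm d\pi\le(2n)!$, and Jensen's inequality gives $\int L\,\mathrm d\pi\ge2^{-n}$. A second use of Jensen's inequality yields

$$\mathrm{KL}(\pi_y\|\pi)\le\log\frac{\int L^2\,\mathrm d\pi}{(\int L\,\mathrm d\pi)^2}\le\log\{4^n(2n)!\}\le2n\log(4n).\qquad ∎$$

### 6.4. Proof of Theorem 4

We first show that the chains started from the two extreme counts overlap after order $n$ steps. We then pass to all starting points by total positivity.

Identify the parameter with $t\in[0,1]$ and the data with $N\in\{0,\dots,n\}$. Let $m$ be the marginal law of $N$, which is strictly positive. The chain of counts has kernel $R=AA^*$ and is reversible with respect to $m$. Define

$$r_j^x(y):=\frac{R^j(x,y)}{m(y)}=r_j^y(x),\qquad q_j^x:=A^*r_j^x .$$

Then $q_j^x$ is a probability density with respect to $\pi$, and $r_{j+1}^x=Aq_j^x$.

The kernel $t^x(1-t)^{n-x}$ is totally positive. By the variation diminishing theorem [13, Chapter 5], $A$ and $A^*$ do not increase the number of sign changes. When that number is preserved, so is the order of the signs. Both operators also fix constants, so they preserve monotonicity and unimodality. It follows that $r_j^0$ and $q_j^0$ are nonincreasing, $r_j^n$ and $q_j^n$ are nondecreasing, and every $r_j^x$ is unimodal.

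Put $e_j^x:=\frac12\int|q_j^x-1|\,\mathrm d\pi$, which is nonincreasing in $j$. Let $M_j$ be the mean of the count after $j$ steps from $0$. The identity $\mathrm{Cov}_t(N,r)=t(1-t)(A^*r)'(t)$ gives

$$M_{j+1}-M_j=-\int\mathrm{Cov}_t(N,r_j^0)\,\mathrm d\pi=\int t(1-t)\,|(q_j^0)'|\,\mathrm d\pi .$$

Let $F$ be the distribution function of $\pi$, with $S=1-F$, and let $t_0$ be its median. By Lemma 4 and the monotonicity of $q_j^0$,

$$M_{j+1}-M_j\ge\frac13\int_0^1\min(F,S)\,|(q_j^0)'|\,\mathrm dt=\frac13\int|q_j^0-q_j^0(t_0)|\,\mathrm d\pi\ge\frac{e_j^0}{3}.$$

Let $\bar M$ be the mean of $m$. Since $r_j^0$ is nonincreasing, $M_j\le\bar M$, and so $\sum_{j\ge0}e_j^0\le3\bar M$. By symmetry, $\sum_{j\ge0}e_j^n\le3(n-\bar M)$. For $j=6n-1$, we conclude that $e_j^0+e_j^n\le1/2$. Hence $\int\min(q_j^0,q_j^n)\,\mathrm d\pi\ge1/2$, and

$$r_{2j+1}^0(n)=\int q_j^0q_j^n\,\mathrm d\pi\ge\Big(\int\min(q_j^0,q_j^n)\,\mathrm d\pi\Big)^2\ge\frac14 .$$

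Set $k=2j+1=12n-1$. Unimodality, symmetry and monotonicity show that, for all $x$ and $y$,

$$r_k^x(y)\ge\min\{r_k^x(0),r_k^x(n)\}=\min\{r_k^0(x),r_k^n(x)\}\ge r_k^0(n)\ge\tfrac14 .$$

Thus $R^{12n-1}(x,\cdot)\ge m/4$ for every $x$. Adding the initial draw of the count and the final draw of the parameter gives $P^{12n}(\theta,\cdot)\ge\pi/4$. The total variation bound follows by iterating this minorization. ∎

### 6.5. Proofs of Theorem 5 and Corollary 1

Let $g$ be a function of the counts, viewed as a symmetric function of $Y_1,\dots,Y_n$. The polynomial $h(\theta)=\sum_yg(y)\prod_j\theta_{y_j}$ satisfies

$$\partial_ih=n\,\mathbb E_\theta\,g(i,Y_2,\dots,Y_n).$$

The centered projections of $g$ on the individual observations are orthogonal. Therefore

$$\Gamma(h)=n^2\,\mathrm{Var}_\theta\big(\mathbb E_\theta[g\mid Y_1]\big)\le n\,\mathrm{Var}_\theta(g).$$

This proves (3) with $\lambda=\lambda(\pi)$, and hence the first claim of Theorem 5.

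Next, $X/n$ has covariance $(\mathrm{diag}(\theta)-\theta\theta^\top)/n$. For smooth $f$, Taylor's formula gives, uniformly in $\theta$,

$$\mathbb E_\theta\{f(X/n)-f(\theta)\}^2=\frac{\Gamma(f)(\theta)}n+O(n^{-3/2}),\qquad\mathbb E_\theta|f(X/n)-f(\theta)|^3=O(n^{-3/2}). \tag{8}$$

The posterior mean has smaller Bayes risk than $f(X/n)$. Combining (2) and (8), we obtain

$$\limsup_{n\to\infty}n\,\gamma_n(\pi)\,\mathrm{Var}_\pi(f)\le\int\Gamma(f)\,\mathrm d\pi . \tag{9}$$

Optimizing over polynomials completes the proof of Theorem 5.

The Poincaré inequality in Corollary 1 follows from (9) and Theorem 1. It is an equality for the Beta$(\alpha,\alpha)$ law and $f=\theta_1$.

For the logarithmic Sobolev inequality, let $q$ be a smooth positive probability density with respect to $\pi$, and put $\mu=q\pi$. In the next display, expectations are taken under the joint law of $(\theta,X)$ with prior $\pi$. For any positive function $c$ of the counts, Theorem 2 gives

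$$\frac{\mathrm{KL}(\mu\|\pi)}{12n+1}\le\mathrm{KL}(\mu\|\pi)-\mathrm{KL}(Q_\mu\|Q_\pi)=\mathbb E\Big[q\log\frac{q}{\mathbb E(q\mid X)}\Big]\le\mathbb E\Big[q\log\frac qc-q+c\Big].$$

The last step holds because $c=\mathbb E(q\mid X)$ minimizes the right-hand side. Choose $c=q(X/n)$. By (8), the right-hand side is

$$\frac1{2n}\int\frac{\Gamma(q)}q\,\mathrm d\pi+O(n^{-3/2}).$$

Letting $n\to\infty$ yields $\mathrm{KL}(\mu\|\pi)\le6\int\Gamma(q)/q\,\mathrm d\pi$. Finally, take $q=(f^2+\varepsilon)/(1+\varepsilon)$, for which $\Gamma(q)/q\le4\Gamma(f)$, and let $\varepsilon\to0$. ∎
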